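\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{cor}{Corollary}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\St}{\mathcal{S}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\Fh}{\widehat{\mathcal{F}}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\ser}[1]{\langle\langle #1\rangle\rangle}

\title{Infinite automata and noncommutative stationary vectors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We compute a stationary vector for countable stochastic matrices with noncommuting entries, and more generally for unambiguous automata with countably many states. The formulas found by Lavall\'ee, Perrin, Reutenauer and Retakh in the finite case hold in all degrees below an optimal bound, given by the moments of the return time. We also characterize unambiguity by a noncommutative factorization.
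\end{abstract}
\maketitle

\section{Introduction}

Consider a square matrix of noncommuting variables whose rows sum to $1$, viewed as a labelled graph. Let $C_i$ be the sum of the paths of first return to the vertex $i$, and $P_i$ the sum of the paths which start at $i$ and do not return to it. Let $\lambda$ multiply each path by its length. For a finite matrix, Lavall\'ee, Perrin, Reutenauer and Retakh \cite[Theorem 1]{LPRR} prove that, in a free field, the row $(P_i^{-1})$ is fixed by the matrix and
$$\sum_i P_i^{-1}=1,\qquad C_i=1,\qquad \lambda(C_i)=P_i .$$
Their Theorem 2 is the analogue for finite unambiguous automata, that is, for rational maximal codes. Our problem is to remove finiteness and rationality from both theorems.

In the commutative case, the stationary law of a countable Markov chain exists as soon as the return time has finite mean, and Hansel and Perrin \cite{HP} developed the corresponding theory for codes. These results concern one fixed probability $p$. The noncommutative identities say much more, and their proofs in \cite{LPRR} use rational expressions, linear algebra in finite dimension and the minimal ideal of a finite monoid. None of these is available for infinite automata. In fact the stationary vector need not be rational (Example 1).

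We therefore expand everything in noncommutative power series around $p$. Suppose that the automaton is recurrent, and let $\alpha\le\infty$ be the supremum of the orders of the finite moments of the return time. We prove that $C_i=1$ in all degrees less than $2\alpha$, and that the other formulas hold in all degrees less than $2\alpha-2$. See Theorem \ref{main}. Both bounds are optimal (Example 2). Finite automata have $\alpha=\infty$, and the two theorems of \cite{LPRR} are special cases; this is explained in the Appendix. For a code $C$ over a finite alphabet, the outcome is that the noncommutative equality $C=1$ holds whenever its left side is defined and has constant term $1$ (Corollary \ref{codes}). This covers all thin maximal codes, and dense codes as well. There is also a version in Banach algebras (Corollary \ref{banach}).

For a deterministic automaton, the equality $C_i=1$ is a form of optional stopping, and the factor $2$ is the one familiar from the inequalities of Burkholder and Gundy \cite{BG}. The difficulty is that the end of a word of a general code is not a stopping time. We start from two known ideas: the theorem of \cite{HP} that a stationary concatenation of code words is a Bernoulli process (see also \cite{BlP}), and the inversion of a renewal identity, as in \cite[Section 4.5]{LPRR}. In the highest degrees the terms of that identity may diverge, and we control them by a dilation. Related uses of a moment of order $1/2$, and of iterated sums along excursions, are found in \cite{HaP} and \cite{LS} respectively.

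Section 4 is about the converse. Reutenauer \cite{Reu} proved that a finite set $C$ of nonempty words is a maximal code if and only if $1-C=L(1-A)L'$ for some polynomials $L,L'$. We obtain a criterion of the same form for infinite sets and infinite automata, with invertible series in place of polynomials (Theorem \ref{fact}).

\section{Basics}

\subsection{Graphs and automata}

All graphs are directed, strongly connected and finite or countable. They have at least one edge, and may have loops and multiple edges. We fix a graph $G$. Its set of edges $A$ is our alphabet, and $A_s$ is the set of edges leaving the vertex $s$. We also fix numbers $p_a>0$ with $\sum_{a\in A_s}p_a=1$ for each $s$. They define the \emph{$p$-walk} on $G$. We extend $p$ multiplicatively to words and additively to series with nonnegative coefficients. A language is identified with the sum of its words, and $L^*=\sum_{n\geq0}L^n$.

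An \emph{automaton} is a graph $H$, whose vertices are called \emph{states}, with a graph morphism $\phi:H\to G$. The image of a path is its \emph{label}. Let $\mu(w)_{ij}$ be the number of paths from $i$ to $j$ labelled $w$, and let $M=\sum_{a}a\,\mu(a)$. The automaton is \emph{unambiguous} if all $\mu(w)_{ij}$ are $0$ or $1$. It is \emph{deterministic} if the edges leaving any given state have distinct labels. It is \emph{aperiodic} if the lengths of its closed paths have greatest common divisor $1$.

If $H=G$ is a complete graph with loops, then $M$ is a generic matrix, finite or infinite. If $G$ has one vertex, we get the usual transitive automata. In that case each nonempty set $C$ of nonempty words is the set of first returns to the center of its flower automaton, which is unambiguous if and only if $C$ is a code \cite[Chapter 4]{BPR}.

\subsection{Paths}

The following series are sums of labels of paths, counted with multiplicity:
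\begin{itemize}
\item $C_i$, for the nonempty paths from $i$ to $i$ with no other visit to $i$;
\item $P_{ij}$, for the paths from $i$ to $j$ which visit $i$ only at the start;
\item $S_{ji}$, for the paths from $j$ to $i$ which visit $i$ only at the end;
\item $F^i_{jk}$, for the paths from $j$ to $k$ which never visit $i$.
\end{itemize}
Thus $P_{ii}=S_{ii}=1$, and $F^i_{jk}=0$ if $i\in\{j,k\}$. By strong connectivity, if $L$ is one of $P_{ij},S_{ji},F^i_{jk}$, there are words $u,v$ such that, coefficientwise,
\begin{equation}\label{embed}
uLv\le C_i .
\end{equation}
Cutting a path at its first and last visits to $i$ gives
\begin{equation}\label{cut}
(M^*)_{jk}=F^i_{jk}+S_{ji}C_i^*P_{ik}.
\end{equation}

\subsection{Recurrence}

Fix a state $o$. We call $H$ \emph{recurrent} if $p(C_o)=1$. Suppose that this holds, and put $r_j=p(S_{jo})$. Then $0<r_j<\infty$ by \eqref{embed}, $r_o=1$, and the column $r$ satisfies $p(M)r=r$. Hence we obtain a recurrent Markov chain $(X_n)$ on $H$ by giving to each edge $j\to k$ labelled $a$ the probability $p_ar_k/r_j$. A path from $j$ to $k$ labelled $w$ has probability $p(w)r_k/r_j$. In particular all the multiplicities above are finite, and a closed path has probability $p(w)$. It follows that $p(C_i)=1$ for all $i$. The \emph{moment index}
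$$\alpha=\sup\Big\{\beta\ge0:\ \sum_w (C_i,w)\,p(w)\,|w|^\beta<\infty\Big\}$$
does not depend on $i$. Indeed, in an irreducible recurrent chain, the return times to all states have the same orders of finite moments \cite[Theorem 1]{Chung}; see also \cite{ADOS}. Here $(C_i,w)$ is the coefficient of $w$.

We write $\PP_o,\E_o$ for the chain started at $o$, and $W_n$ for the label of its first $n$ steps. We put
$$\tau=\min\{n\ge1:X_n=o\},\qquad T=\min\{n\ge0:X_n=o\}.$$
If $\E_o\tau<\infty$, the chain has a stationary law $m$. We then write $\PP_m,\E_m$ for the stationary chain, and put
$$\ell_j=m_j/r_j,\qquad \nu(w)=\PP_m(W_{|w|}=w).$$
The row $\ell$ is fixed by $p(M)$. By the ergodic theorem, $\nu(w)$ is almost surely the frequency of $w$ in the sequence of labels. We have
\begin{equation}\label{palm}
\PP_o\le m_o^{-1}\,\PP_m,\qquad \PP_m(T=n)=m_o\,\PP_o(\tau>n).
\end{equation}
For the second formula, note that by stationarity both sides are equal to $\PP_m(X_1,\dots,X_n\ne o)-\PP_m(X_0,\dots,X_n\ne o)$.

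\section{Stationary vectors}

\subsection{Stochastic series}

Choose an edge $a_s$ in each $A_s$, and take a noncommuting variable $y_a$ for each edge $a$ which is not chosen. Let $\St_\infty$ be the algebra of all real formal series in these variables. For $\delta>0$, let $\St_\delta$ be its quotient in which only the monomials of degree $<\delta$ are kept. An element of $\St_\delta$ is invertible if and only if its constant term is nonzero. A family is \emph{summable} if, for each monomial, the family of coefficients is absolutely summable. Put
$$x_a=p_a+y_a\quad(a\text{ not chosen}),\qquad x_{a_s}=p_{a_s}-\sum_{a\in A_s\setminus\{a_s\}}y_a .$$
This is the generic solution, near $p$, of the stochastic relations $\sum_{a\in A_s}x_a=1$.

Extend $x$ multiplicatively to words. A series $L\in\R\ser{A}$ is \emph{evaluable} in $\St_\delta$ if the family $((L,w)x_w)_w$ is summable. Its sum is still written $L$. The evaluable series form a ring, on which evaluation is a homomorphism.

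\subsection{Results}

We denote by $\one$ the column with all entries $1$.

\begin{thm}\label{main}
Let $H$ be a recurrent unambiguous automaton with moment index $\alpha\in(0,\infty]$.
\begin{enumerate}
\item[(i)] The series $C_i,P_{ij},S_{ji}$ are evaluable in $\St_{2\alpha}$, where
$$C_i=1,\qquad P_{ij}P_{jk}=P_{ik},$$
and where $M$ fixes each row $(P_{ij})_j$ and each column $(S_{ji})_j$.
\end{enumerate}
If $\alpha>1$, the following statements hold in $\St_{2\alpha-2}$.
\begin{enumerate}
\item[(ii)] Let $\gamma\neq0$ be a nonnegative real column such that $(P_{oj}\gamma_j)_j$ is summable; this is the case if $\gamma_j/r_j$ is bounded. Then all the sums $P_i=\sum_jP_{ij}\gamma_j$ exist and are invertible, and
$$(P_i^{-1})_i\,M=(P_i^{-1})_i,\qquad \sum_iP_i^{-1}\gamma_i=1 .$$
\item[(iii)] The series $\lambda(C_i)=\sum_{w\in C_i}|w|\,w$ is evaluable and, coefficientwise,
$$\lim_{t\uparrow1}\,(1-t)\sum_{n\ge0}t^n(M^n)_{jk}=S_{ji}\,\lambda(C_i)^{-1}P_{ik}$$
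for all $i,j,k$. In particular the diagonal limits are the $\lambda(C_i)^{-1}$. If $H$ is aperiodic, then $(M^n)_{jk}$ itself tends to this limit.
\item[(iv)] If $H$ is deterministic, for instance if $H=G$, then $r=\one$, $M\one=\one$, and $\lambda(C_i)=P_i$ for $\gamma=\one$.
\item[(v)] Let $c$ be a real column such that $c_j/r_j$ is bounded and $\ell\mu(w)c=0$ for all $w\in A^*$. Then $\sum_iP_i^{-1}c_i=0$.
\end{enumerate}
\end{thm}

\begin{cor}\label{codes}
Let $G$ have one vertex, with $2\le|A|<\infty$, and let $C$ be a code over $A$ with $p(C)=1$. The following are equivalent:
\begin{enumerate}
\item[(a)] $C$ is evaluable in $\St_\infty$;
\item[(b)] $\sum_{w\in C}p(w)|w|^\beta<\infty$ for all $\beta$;
\item[(c)] $C$ is evaluable in $\St_\infty$ and equal to $1$.
\end{enumerate}
\end{cor}

A language is \emph{thin} if some nonempty word $u$ is a factor of none of its words. When $G$ has one vertex, the words of length $n$ of such a language have probability at most $(1-p(u))^{\lfloor n/|u|\rfloor}$. A thin code $C$ is maximal if and only if $p(C)=1$ \cite[Chapter 2]{BPR}. So every thin maximal code satisfies (c), for every $p$.

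\begin{cor}\label{banach}
Let $G$ be finite and $H$ recurrent and unambiguous, with $\E_o\rho^\tau<\infty$ for some $\rho>1$. Let $z_a$ be elements of a unital complex Banach algebra such that $\|z_a\|\le\rho p_a$ and $\sum_{a\in A_s}z_a=1$ for all $s$. Then $C_o$ and the $P_{oj}$ converge absolutely at $z$, we have $C_o(z)=1$, and $M(z)$ fixes the row $(P_{oj}(z))_j$.
\end{cor}

\noindent\textbf{Example 1.} Let $G$ have one vertex and three edges $a,b,c$, with $p_a<2p_c$. The states are $0,1,2,\dots$, and the letters $a,b,c$ send $j$ to $j+1$, $j$ and $\max(j-2,0)$ respectively. The drift is negative, so the automaton is recurrent and $\alpha=\infty$. Put $Q=P_{01}$. Cutting at the last visit to each level gives $P_{0j}=Q^j$. Hence $C_0=b+c+Qc+Q^2c$. Since $C_0=1=a+b+c$ in $\St_\infty$, we find $Q+Q^2=ac^{-1}$. For $\gamma=\one$ we get
$$P_j^{-1}=(1-Q)Q^j,\qquad Q=\tfrac12\Big(\sqrt{1+4ac^{-1}}-1\Big).$$
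The series $P_0^{-1}$ is not rational, even when the variables commute.

\subsection{The process of labels}

For codes, the direct part of the next lemma is the theorem of Hansel and Perrin \cite{HP}. We give a proof valid over any graph.

\begin{lem}\label{labels}
Let $H$ be recurrent, with $\E_o\tau<\infty$. Then $H$ is unambiguous if and only if the labels form, under $\PP_m$, a stationary $p$-walk on $G$.
\end{lem}

\begin{proof}
Suppose that $H$ is unambiguous. Fix a nonempty path $u$ of $G$ ending at $s$, and $a\in A_s$. For a path $w=b_1\cdots b_n$, let $\Delta(w)$ be the sum of the numbers $1_{\{b_k=a\}}-p_a$ over the $k\le n$ such that $b_1\cdots b_{k-1}$ ends with $u$. Along the $p$-walk, $\Delta$ is a martingale with increments bounded by $1$. So the paths of length $n$ from $\phi(o)$ with $|\Delta|>\varepsilon n$ have probability at most $1/(\varepsilon^2n)$. Distinct closed paths at $o$ have distinct labels, whence
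$$\PP_o(X_n=o)\le\frac1{\varepsilon^2n}+\PP_o\big(|\Delta(W_n)|\le\varepsilon n\big).$$
Now $\Delta(W_n)/n$ tends almost surely to $\nu(ua)-p_a\nu(u)$. If this number were not $0$, a small $\varepsilon$ would give $\PP_o(X_n=o)\to0$, which contradicts $\E_o\tau<\infty$. Thus $\nu(ua)=p_a\nu(u)$. Summing over the edges $u$ which end at $s$, we also get $\nu(a)=p_a\PP_m(\phi(X_0)=s)$. This proves the direct part.

If $H$ is ambiguous, two distinct closed paths at $o$ have the same label $w$. Then $\nu(w^n)\ge m_o2^np(w^n)$ for all $n$, whereas a $p$-walk satisfies $\nu(w^n)\le p(w^n)$.
\end{proof}

\subsection{Existence of elements}

Each coefficient involves finitely many variables and a finite degree $d$. So we may set all other variables to $0$ and discard the degrees above $d$. We then work in a graded algebra $\B=\R\oplus\B_1\oplus\dots\oplus\B_d$ of finite dimension, equipped with an algebra norm. In this algebra $x_a=p_a(1+\xi_a)$, where the $\xi_a$ lie in $\B_1$, only finitely many of them are nonzero, and
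\begin{equation}\label{center}
\sum_{a\in A_s}p_a\xi_a=0\quad\text{for all }s.
\end{equation}
We write $f^{(g)}$ for the component of degree $g$ of $f$, and put
$$Z(b_1\cdots b_n)=(1+\xi_{b_1})\cdots(1+\xi_{b_n}),\qquad Z_n=Z(W_n).$$
Thus $x_w=p(w)Z(w)$, and $\|Z(w)\|=O(|w|^d)$.

\begin{lem}\label{burk}
Along a $p$-walk, $Z$ is a martingale of mean $1$. For $q\ge2$, the $L^q$ norm of $Z^{(g)}$ at time $n$ is $O(n^{g/2})$, uniformly in the initial vertex.
\end{lem}

\begin{proof}
The first assertion follows from \eqref{center}. The increments of $Z^{(g)}$ are $Z^{(g-1)}(b_1\cdots b_{k-1})\xi_{b_k}$. By the inequalities of Burkholder \cite{Bur} and Minkowski, martingale increments $D_k$ in finite dimension satisfy $\|\sum D_k\|_q^2\le K\sum\|D_k\|_q^2$, where $K$ depends only on $q$ and the space. The bound follows by induction on $g$.
\end{proof}

\begin{lem}\label{conv}
Let $L$ be a set of nonempty paths of $G$ with a common origin, such that $\sum_{w\in L}p(w)|w|^\beta<\infty$. If $\kappa+g/2<\beta$, then
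$$\sum_{w\in L}p(w)\,|w|^\kappa\,\|Z^{(g)}(w)\|<\infty .$$
\end{lem}

\begin{proof}
Let $\varepsilon=\beta-\kappa-g/2$. The words with $\|Z^{(g)}(w)\|\le|w|^{g/2+\varepsilon}$ give a finite sum by hypothesis. By Lemma \ref{burk}, the other words of length $n$ contribute at most
$$n^{\kappa}\,n^{-(q-1)(g/2+\varepsilon)}\,O(n^{qg/2})=O\big(n^{\kappa+g/2-(q-1)\varepsilon}\big).$$
This is summable in $n$ when $q$ is large.
\end{proof}

\subsection{A renewal identity}

Let $H$ be recurrent, with $\E_o\tau<\infty$. For $0\le t<1$, define the following elements of $\B$:
\begin{gather*}
C(t)=\E_o[t^\tau Z_\tau],\qquad U(t)=\E_m[t^TZ_T],\qquad \Phi(t)=\sum_{n\ge0}t^n\,\E_mZ_n,\\
V(t)=\sum_{n\ge0}t^n\,\E_o[Z_n;\tau>n],\qquad F(t)=\sum_{n\ge0}t^n\,\E_m[Z_n;T>n].
\end{gather*}
The elements $1-C(t)$, $U(t)$ and $V(t)$ have positive constant terms, so they are invertible. A path either avoids $o$, or can be cut at each of its visits to $o$. By the Markov property,
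\begin{equation}\label{renewal}
\Phi=F+U(1-C)^{-1}V .
\end{equation}
This identity does not use \eqref{center}.

\begin{lem}\label{coef}
Let $H$ be unambiguous and $1<\beta<\alpha$. The coefficients of $t^n$ in $U^{(g)}$ and $V^{(g)}$ are $O(n^{g/2-\beta})$, and that in $F^{(g)}$ is $O(n^{g/2+1-\beta})$. These bounds hold with the norm taken inside the expectations.
\end{lem}

\begin{proof}
Take $\beta<\beta'<\alpha$. Then $\PP_o(\tau>n)=O(n^{-\beta'})$. By \eqref{palm}, $\PP_m(T=n)=O(n^{-\beta'})$ and $\PP_m(T>n)=O(n^{1-\beta'})$. By Lemmas \ref{labels} and \ref{burk}, the $L^q$ norm of $Z_n^{(g)}$ is $O(n^{g/2})$ under $\PP_m$, hence also under $\PP_o$. By H\"older's inequality, the integral of $\|Z_n^{(g)}\|$ on an event of probability $\varepsilon$ is $O(n^{g/2}\varepsilon^{1-1/q})$. It suffices to take $q$ large.
\end{proof}

\subsection{Proof of the theorem}

(i) We work in $\B$, with $d<2\alpha$. Since $H$ is unambiguous, $C_i$ is a set of paths of $G$, and it is evaluable by Lemma \ref{conv}. Since each $x_w$ is invertible, \eqref{embed} shows that $P_{ij}$, $S_{ji}$ and $F^i_{jk}$ are evaluable too.

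The constant term of $C_o$ is $1$. As $o$ and $d$ are arbitrary, the equalities $C_i=1$ will follow if we prove $C_o^{(d)}=0$ for $d\ge1$.

Suppose first that $d=1$, so that $\alpha>1/2$. We may assume that $\B_1$ has dimension one, and view the $\xi_a$ as real numbers. Put $\sigma(w)=Z^{(1)}(w)$. For small $\varepsilon>0$, the numbers $p'_a=p_a(1+\varepsilon\xi_a)$ define another walk on $G$. The words of a given length in $C_o^*$ have multiplicity one, so their total $p'$-probability is at most $1$. Therefore $\sum_n(\sum_{w\in C_o}p'(w)t^{|w|})^n$ converges for $t<1$, which gives Kraft's inequality $p'(C_o)\le1$. For some constant $K$ we have $p'(w)/p(w)\ge\exp(\varepsilon\sigma(w)-K\varepsilon^2|w|)$. Hence
$$\frac{p'(w)/p(w)-1}{\varepsilon}\ \ge\ \max\Big(-\frac1\varepsilon,\ \sigma(w)-K\varepsilon|w|\Big)\ \ge\ -|\sigma(w)|-\sqrt{K|w|}.$$
The right side is $p$-integrable on $C_o$. The left side has integral $\le0$ and tends to $\sigma(w)$ as $\varepsilon\to0$. By Fatou's lemma, $\sum_{w\in C_o}p(w)\sigma(w)\le0$. Changing $\xi$ into $-\xi$, we obtain $C_o^{(1)}=0$.

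Suppose now that $d\ge2$, and choose $\beta$ with $d/2<\beta<\alpha$. Then $\E_o\tau<\infty$. By Lemmas \ref{labels} and \ref{burk}, $\Phi(t)=(1-t)^{-1}$. Solving \eqref{renewal} for $1-C$, we get
\begin{equation}\label{solved}
\frac{1-C(t)}{1-t}=V(t)\,\big(1-(1-t)F(t)\big)^{-1}\,U(t).
\end{equation}
For $0\le g\le d$ we have $g/2-\beta<(g-d)/2\le g/d-1$. A power series with coefficients $o(n^{\kappa-1})$, where $\kappa>0$, is $o((1-t)^{-\kappa})$ as $t\uparrow1$. So Lemma \ref{coef} shows that
$$U^{(g)}(t),\ V^{(g)}(t)\quad(1\le g\le d),\qquad (1-t)F^{(g)}(t)\quad(0\le g\le d)$$
are all $o((1-t)^{-g/d})$. Let $\theta_t$ be the automorphism of $\B$ which multiplies $\B_g$ by $(1-t)^{g/d}$. Then
$$\theta_tU(t)\to1,\qquad \theta_tV(t)\to\E_o\tau,\qquad \theta_t\big((1-t)F(t)\big)\to0 .$$
Apply $\theta_t$ to \eqref{solved}. The right side tends to the scalar $\E_o\tau$. The component of degree $d$ of the left side is $-C^{(d)}(t)$, which tends to $-C_o^{(d)}$ because $C_o$ is evaluable. Thus $C_o^{(d)}=0$.

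The series $\sum_jP_{ij}M_{jk}$ is $P_{ik}$ if $k\ne i$, and $C_i$ if $k=i$. Since $C_i=1=P_{ii}$, the row $(P_{ij})_j$ is fixed by $M$. The same argument applies to $(S_{ji})_j$. Next, cut the paths from $i$ to $k$ at their last visit to $j$. This gives $C_i^*P_{ik}=C_i^*P_{ij}P_{jk}+F^j_{ik}$ in $\R\ser A$, that is,
$$P_{ik}=P_{ij}P_{jk}+(1-C_i)F^j_{ik}.$$
All the series in this last identity are evaluable, so $P_{ik}=P_{ij}P_{jk}$ in $\St_{2\alpha}$.

\medskip

In the rest of the proof $d<2\alpha-2$, and we choose $\beta$ with $d/2+1<\beta<\alpha$. By Lemma \ref{coef}, $U$ and $V$ converge absolutely at $t=1$.

\medskip

(ii) We have
$$\sum_j\sum_{w\in P_{oj}}\|x_w\|\,r_j=\sum_n\E_o\big[\|Z_n\|;\tau>n\big]<\infty.$$
So $(P_{oj}\gamma_j)_j$ is summable when $\gamma_j/r_j$ is bounded. Whenever it is summable, (i) shows that all the $P_i$ exist and that $P_o=P_{oi}P_i$. Their constant terms are positive. Hence
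\begin{equation}\label{prop}
P_i^{-1}=P_o^{-1}P_{oi},
\end{equation}
and both formulas follow from (i) and the definition of $P_o$.

\medskip

(iii) We may take $i=o$. The series $\lambda(C_o)$ is evaluable by Lemma \ref{conv}. Write $C(t)=\sum c_nt^n$. Since $\sum c_n=1$, we have
$$1-C(t)=(1-t)R(t),\qquad R(t)=\sum_{n\ge0}t^n\sum_{k>n}c_k .$$
The coefficients of $R$ are absolutely summable, and $R(1)=\lambda(C_o)$ is invertible. Substitute $tx_a$ for $a$ in \eqref{cut}. With the obvious notation, we get
\begin{equation}\label{abel}
(1-t)\sum_nt^n(M^n)_{jk}=(1-t)F^o_{jk}(t)+S_{jo}(t)R(t)^{-1}P_{ok}(t).
\end{equation}
This gives the limit as $t\uparrow1$.

In the aperiodic case we follow Erd\H{o}s, Feller and Pollard \cite{EFP}. The function $R^{(0)}(t)=(1-\E_ot^\tau)/(1-t)$ has no zero in the closed unit disc. By Wiener's lemma, its inverse has absolutely summable coefficients. The same holds for $R^{-1}$, since $R-R^{(0)}$ is nilpotent. So the power series \eqref{abel} converges at $t=1$. Its partial sums there are the $(M^n)_{jk}$.

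\medskip

(iv) No word of $S_{jo}$ is a proper prefix of another, so $r_j\le1$. If $r_j=1$, the equation $p(M)r=r$ forces every letter of $A_{\phi(j)}$ to label an edge leaving $j$, and forces $r_k=1$ at the end of each such edge. Since $r_o=1$, we get $r=\one$ and $M\one=\one$. The labels thus form a $p$-walk under $\PP_o$, and
$$(1-t)^{-1}=\sum_nt^n\E_oZ_n=(1-C(t))^{-1}V(t).$$
Hence $V=R$, and $P_o=V(1)=R(1)=\lambda(C_o)$. The state $o$ is arbitrary.

\medskip

(v) Put $\chi(j)=c_j/r_j$. Define $V_\chi$ and $F_\chi$ like $V$ and $F$, with $Z_n\chi(X_n)$ in place of $Z_n$. We have $\E_m[Z_n\chi(X_n)]=\sum_{|w|=n}x_w\,\ell\mu(w)c=0$. So the proof of \eqref{renewal} gives $0=F_\chi+U(1-C)^{-1}V_\chi$, that is,
$$V_\chi(t)=-R(t)\,U(t)^{-1}\,(1-t)F_\chi(t).$$
By Lemma \ref{coef}, the coefficients of $F_\chi$ tend to $0$, and $V_\chi$ converges absolutely at $1$. Hence $\sum_jP_{oj}c_j=V_\chi(1)=0$. We conclude by \eqref{prop}. \qed

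\subsection{Proof of the corollaries}

\begin{proof}[Proof of Corollary \ref{codes}]
Theorem \ref{main}, applied to the flower automaton, shows that (b) implies (c). Clearly (c) implies (a). Assume (a). Choose nonzero reals $\xi_a$ with $\sum p_a\xi_a=0$, and substitute $p_a\xi_au$ for $y_a$, where $u$ is a single variable. For $w=b_1\cdots b_n$, let $e_d(w)$ and $s_d(w)$ be the elementary symmetric functions and the power sums of $\xi_{b_1},\dots,\xi_{b_n}$. The coefficient of $u^d$ in $x_w$ is $p(w)e_d(w)$. So $\sum_{w\in C}p(w)|e_d(w)|<\infty$ for all $d$.

Each $s_d$ is $O(n)$, and $s_2\ge n\min\xi_a^2$. Put $z=s_1/\sqrt{s_2}$. From $\sum e_du^d=\exp(s_1u-s_2u^2/2+\cdots)$ we obtain, uniformly in $w$,
$$s_2^{-d/2}e_d=h_d(z)+O\big(n^{-1/2}(1+|z|)^d\big),\qquad \sum_dh_d(z)u^d=e^{zu-u^2/2}.$$
The Hermite polynomial $h_d$ has degree $d$. The relation $(d+1)h_{d+1}=zh_d-h_{d-1}$ shows that $h_d$ and $h_{d+1}$ have no common zero. Hence
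$$\inf_{z\in\R}\ \Big(\frac{|h_d(z)|}{(1+|z|)^d}+\frac{|h_{d+1}(z)|}{(1+|z|)^{d+1}}\Big)>0 .$$
Therefore, for some $\varepsilon>0$, all long enough words satisfy $|e_d(w)|+|e_{d+1}(w)|\ge\varepsilon|w|^{d/2}$. This proves (b).
\end{proof}

\begin{proof}[Proof of Corollary \ref{banach}]
Absolute convergence follows from the hypothesis and \eqref{embed}. The function $f(u)=C_o((1-u)p+uz)$ is continuous on $[0,1]$. It is holomorphic on the convex open set $|1-u|+\rho|u|<\rho$, which contains $[0,1)$. Its Taylor series at $0$ is obtained from the value of $C_o$ in $\St_\infty$ by substituting $u(z_a-p_a)$ for $y_a$. This value is $1$, so $f$ is constant and $C_o(z)=f(1)=1$. The row is fixed by the same computation as in (i).
\end{proof}

\subsection{Optimality of the bounds}\mbox{}

\medskip

\noindent\textbf{Example 2.} Let $G$ have one vertex and two edges $a,b$, with $x_a=\frac12+y$ and $x_b=\frac12-y$. The coefficient of $y^g$ in $x_w$ is $2^gp(w)e_g(w)$, where $e_g$ is defined as above with $\xi_a=1$, $\xi_b=-1$. Fix $d\ge1$ and consider the prefix code
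$$C=\bigcup_{j\ge0}a^jbA^{n_j},\qquad n_j=\lceil4^{j/d}\rceil .$$
It has $p(C)=1$ and $\alpha=d/2$. If $W$ is uniform in $A^n$, then $\E\,e_g(W)^2=\binom ng$, and $\E\,e_g(W)^4=O(n^{2g})$ by Lemma \ref{burk}. By H\"older's inequality, $\E|e_g(W)|$ has exact order $n^{g/2}$. Moreover $\E|e_g(a^jbW)-e_g(W)|=O((j+1)^gn^{(g-1)/2})$. So, for large $j$,
$$\sum_{w\in a^jbA^{n_j}}p(w)|e_g(w)|\quad\text{has exact order}\quad 2^{-j}n_j^{g/2}.$$
Thus $C$ is not evaluable in degree $d=2\alpha$. If $d\ge2$, then $\lambda(C)$ is not evaluable in degree $d-2=2\alpha-2$.

The identity may also fail in degree $2\alpha$ when the sum does converge. Let $C$ be the set of words in which the number of $a$'s exceeds the number of $b$'s for the first time at the last letter. Then $p(C)=1$ and $\alpha=1/2$, as is classical for the simple random walk. Since $e_1=1$ on $C$, we have $C=1+2y$ in $\St_2$.

In these examples the moment of order $\alpha$ is infinite. We do not decide whether one more degree is gained when $2\alpha$ is an integer and that moment is finite.

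\section{A characterization of unambiguity}

\subsection{Results}

The equality $C=1$ does not characterize codes. For instance $\{a,bb,aba,bba\}$ is not a code, although $a+bb+(a+b)ba=1$ when $a+b=1$. We obtain a characterization by dropping the stochastic relations.

In this section $G$ is finite, while $H$ may be infinite. Let $\Fh=\R\ser{\xi_a,\ a\in A}$, where the $\xi_a$ are now free variables. A series is evaluated in $\Fh$ by the substitution $a\mapsto p_a(1+\xi_a)$. Let $D$ be the sum of the paths of first return to $\phi(o)$ in $G$. If $G$ has one vertex, then $D=A$.

\begin{thm}\label{fact}
Let $H$ be a recurrent automaton over a finite graph $G$.
\begin{enumerate}
\item[(i)] If $H$ is unambiguous and $\alpha=\infty$, there are invertible elements $L,L'$ of $\Fh$ such that $1-C_o=L(1-D)L'$.
\item[(ii)] If $\E_o\rho^\tau<\infty$ for some $\rho>1$ and such a factorization exists, then $H$ is unambiguous.
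\end{enumerate}
\end{thm}

\begin{cor}
A thin set $C$ of nonempty words over a finite alphabet $A$ is a maximal code if and only if $1-C=L(1-A)L'$ for some invertible elements $L,L'$ of $\Fh$.
\end{cor}

Indeed, the constant terms in the factorization give $p(C)=1$, and the theorem applies to the flower automaton of $C$.

\subsection{Proof of the theorem}

The graph $G$ is itself an unambiguous automaton, with first return series $D$. It is recurrent and its return times have an exponential moment. We compare $H$ with $G$.

\medskip

(i) Let $\B$ be the quotient of $\Fh$ in which the degrees above $d$ are discarded. All moments are finite and $\|Z_n\|=O(n^d)$. So, by \eqref{palm}, the series $C,U,V,F$ converge absolutely at $t=1$. Put $B=V^{-1}(1-C)U^{-1}$. By \eqref{renewal}, $\Phi=F+B^{-1}$ for $t<1$. Hence
$$\Phi^{-1}=B(1+FB)^{-1}=V^{-1}(1-C)\,U^{-1}(1+FB)^{-1}.$$
Since $B(1)$ has no constant term, each factor has a limit as $t\uparrow1$. These limits are compatible as $d$ varies. Thus $\Psi=\lim\Phi(t)^{-1}$ exists in $\Fh$, and it is obtained from $1-C_o$ by multiplying on both sides by invertible elements.

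The stationary $p$-walk on $G$ is unique. So, by Lemma \ref{labels}, the automata $H$ and $G$ have the same $\Phi$, hence the same $\Psi$. This proves (i).

\medskip

(ii) Let $\tilde\nu$ be the law of the stationary $p$-walk. By Lemma \ref{labels}, it is enough to prove that $\nu(w)=\tilde\nu(w)$ for each word $w=b_1\cdots b_d$, $d\ge1$. We use matrices indexed by $0,\dots,d-1$, with matrix units $E_{jk}$ and basis columns $\epsilon_j$. Put
$$N_a=E_{00}+\sum_{1\le j<d,\ b_j=a}E_{j-1,j},\qquad N'_a=1_{\{a=b_d\}}E_{d-1,0},$$
$$z_a=(1-u)I+uN_a+v_1N'_a+v_2E_{00}.$$
Extend $N$ and $z$ multiplicatively to words. For any word $w'$ we have $N_{w'}\epsilon_0=\epsilon_0$. The entry $(0,d-1)$ of $N_{w'}$ is $1$ if $w'$ ends with $b_1\cdots b_{d-1}$, and $0$ otherwise. Define
$$\Theta(u,v_1,v_2)=\E_o\,z_{W_\tau},\qquad f=\det(I-\Theta),$$
and define $\tilde f$ in the same way from $G$. For the maximum column sum norm, $\|z_a\|\le|1-u|+|u|+|v_1|+|v_2|$. So $f$ and $\tilde f$ are holomorphic near the segment $0\le u\le1$, $v_1=v_2=0$. They vanish on it, since there $z_a\epsilon_0=\epsilon_0$.

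Substitute $z_a-I$ for $\xi_a$ in the factorization and take determinants. We find $f=h\tilde f$ for some formal power series $h$ in $u,v_1,v_2$. Let $\partial_k$ be the derivative in $v_k$. At $v_1=v_2=0$ we get $\partial_kf=h\,\partial_k\tilde f$, hence
\begin{equation}\label{jac}
\partial_1f\;\partial_2\tilde f=\partial_2f\;\partial_1\tilde f
\end{equation}
as formal series in $u$. Both sides are analytic along the segment, so \eqref{jac} holds at the point $(1,0,0)$. We compute the derivatives at this point.

First, $\Theta(1,0,v_2)$ is upper triangular with diagonal $\E_o(1+v_2)^\tau,0,\dots,0$. So $\partial_2f=-\E_o\tau$.

Next, let $\Theta_0=\Theta(1,0,0)$, and let $\eta$ be the row of index $0$ of $\Theta_0^d$. We have $\eta\epsilon_0=1$, and $\eta\Theta_0=\eta$ by the Cayley--Hamilton theorem. The matrix $I-\Theta_0$ has rank $d-1$, and its cofactor of index $(0,0)$ is $1$. Its adjugate is therefore $\epsilon_0\eta$, and $\partial_1f=-\eta\,(\partial_1\Theta)\,\epsilon_0$.

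Let $w_1,w_2,\dots$ be the labels of the successive excursions from $o$. They are independent and identically distributed, and $\Theta_0^d=\E_oN_{w_1\cdots w_d}$. Hence
$$\eta\,(\partial_1\Theta)\,\epsilon_0=\E_o\sum_{w_{d+1}=w'aw''}\big(N_{w_1\cdots w_dw'}\,N'_a\,N_{w''}\big)_{00},$$
where $a$ is a letter. The sum counts the occurrences of $w$ in $w_1w_2\cdots$ which end inside $w_{d+1}$. For $n>d$, the number of occurrences ending inside $w_n$ is a fixed function of $w_{n-d},\dots,w_n$. By the ergodic theorem its expectation is the mean number of occurrences per excursion, namely $\nu(w)\E_o\tau$.

Thus $\partial_1f/\partial_2f=\nu(w)$. In the same way $\partial_1\tilde f/\partial_2\tilde f=\tilde\nu(w)$, and \eqref{jac} concludes the proof. \qed

\section{Appendix: the finite case}

We deduce Theorems 1 and 2 of \cite{LPRR} from Theorem \ref{main}. For the first, take for $H=G$ a finite complete graph. For the second, $G$ has one vertex and $H$ is a finite complete transitive unambiguous automaton; then $C_o$ is a thin maximal code \cite{BPR}. In both cases $H$ is recurrent and $\alpha=\infty$. Take $\gamma=\one$ and rational numbers $p_a$.

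Let $M'$ be obtained from $M$ by deleting the row and the column $i$. The constant term of $1-M'$ is invertible by \eqref{embed}. The values of $C_i$, $P_{ij}$, $S_{ji}$, $F^i_{jk}$ and $\lambda(C_i)$ are polynomials in the entries of $M$ and of $(1-M')^{-1}$. So they are rational series over $\mathbb Q$ in the $y_a$. The ring of these series embeds in the free field on the $y_a$ (see \cite[Section 2.3]{LPRR}), which is the stochastic or the probabilistic free field of \cite{LPRR}. Our identities therefore hold in that field.

With a central variable $t$, the matrix $(1-tM')^{-1}$ is evaluable at $t=1$ in the sense of \cite[Lemma 1]{LPRR}. Since $C_i=1$, the fraction $(1-C_i(t))/(1-t)$ takes there the value $\lambda(C_i)\neq0$. So \eqref{abel}, read as an identity of rational functions, gives part (ii) of their Theorem 2.

Part (v) of that theorem says that $(P_i^{-1})_i\,c$ has the same value for all maximal columns $c$. These are the columns of the matrices $\mu(w)$ which are maximal for inclusion. We use a standard weight argument (compare \cite{BCKP}). Call $\ell c$ the weight of $c$. Since $\ell c=\sum_ap_a\,\ell\mu(a)c$, the set of columns of largest weight is stable under each $\mu(a)$. Let $c^*$ be in this set, with $c^*_k=1$. Let $c$ be the column $j$ of $\mu(w)$, and let $v$ label a path from $j$ to $k$. Then $\mu(wv)c^*\ge c$. Thus every maximal column has the largest weight. It follows that $\ell\mu(w)(c-c')=0$ for all words $w$ and all maximal columns $c,c'$, and Theorem \ref{main}(v) applies.

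\end{document}
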